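\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[Counting even elliptic finite-gap potentials]
{The number of even elliptic finite-gap potentials and the genera of their spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the finite-gap potentials obtained from a Treibich-Verdier potential by adding $M$ symmetric pairs of poles, which may coalesce. On every lattice their number, with multiplicity, is the coefficient of $q^M$ in $\prod_{n\ge1}(1-q^n)^{-6}$. On a generic lattice they are all distinct, and we find how many of them have each genus. The count was known for $M\le 2$. We also count the spectral curves of each degree and type. A conjecture of Treibich on the number of potentials is shown to hold if coalescing poles are admitted, and to fail for every $M\ge3$ if they are not.
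\end{abstract}

\maketitle

\section{Introduction}

The Lam\'e potential $l(l+1)\wp(x)$ with $l\in\Zint_{\ge0}$ is the classical example of an algebro-geometric finite-gap potential, that is, of a function $u(x)$ such that $H=-d^2/dx^2+u(x)$ commutes with a differential operator of odd order. If the least such order is $2g+1$, then the two operators satisfy the equation of a curve $y^2=-Q(E)$ with $\deg Q=2g+1$. We call $Q$ the spectral polynomial and $g$ the genus of $u$. The problem of finding all elliptic potentials of this kind goes back to Airault, McKean and Moser \cite{AMM}.

Let $\Omega=2\omega_1\Zint\oplus2\omega_3\Zint$ be the period lattice of $\wp$, and set $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$. Treibich and Verdier \cite{TV} showed that
\begin{equation}\label{eq:V}
V(x)=\sum_{i=0}^3c_i\,\wp(x+\omega_i),\qquad c_i=l_i(l_i+1),
\end{equation}
is finite-gap for all $l=(l_0,l_1,l_2,l_3)\in\Zint_{\ge0}^4$. Treibich \cite{Tre1} added one pair of poles, and Takemura \cite{Tak} added any number. Takemura's theorem states that
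\begin{equation}\label{eq:u}
u(x)=V(x)+2\sum_{j=1}^M\bigl(\wp(x-\delta_j)+\wp(x+\delta_j)\bigr),\qquad \delta_j\notin\tfrac12\Omega,
\end{equation}
is finite-gap if the points $\pm\delta_j$ are distinct modulo $\Omega$ and
\begin{equation}\label{eq:ds}
2\sum_{j'\ne j}\bigl(\wp'(\delta_j-\delta_{j'})+\wp'(\delta_j+\delta_{j'})\bigr)+\sum_{i=0}^3\bigl(l_i+\tfrac12\bigr)^2\wp'(\delta_j+\omega_i)=0
\end{equation}
for $j=1,\dots,M$. He found one solution of Eq.(\ref{eq:ds}) on rectangular lattices. He left open the determination of the genus, and the study of additional poles with exponents other than $-1$ and $2$.

Such poles arise when several $\delta_j$ coincide, and we allow this. We call a pole of $u$ \emph{apparent} if, for every $E$, all solutions to $H\psi=E\psi$ are meromorphic there. For $l\in\Cplx^4$, let $\Pot(l,M)$ be the set of functions (\ref{eq:u}) whose poles $\pm\delta_j$ are all apparent. Gesztesy and Weikard \cite{GW} proved that an elliptic potential is finite-gap if and only if all its poles are apparent (see also \cite{GUW}). Thus, up to additive constants, the sets $\Pot(l,M)$ with $l\in\Zint_{\ge0}^4$ consist of precisely the even elliptic finite-gap potentials. This criterion does not tell how many there are.

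For $M=1$, Eq.(\ref{eq:ds}) is a sextic in $\wp(\delta_1)$. Treibich \cite{Tre2} proved that for $l\in\Zint_{\ge0}^4$ these sets are finite, and that for $M=2$ there are $27$ potentials on a generic lattice, whose spectral data he described. For larger $M$ he bounded the genus, asked for the number of potentials and of spectral curves, and conjectured that the number of solutions to Eq.(\ref{eq:ds}) is independent of $l$. Recently Chou, Wang and Wu \cite{CWW} showed that for $M=2$ the count with multiplicity is $27$ on every lattice.

In this paper we treat all $M$. Set
\[
P(q)=\sum_{M\ge0}p_6(M)q^M=\prod_{n\ge1}(1-q^n)^{-6}=1+6q+27q^2+98q^3+315q^4+\cdots .
\]
Up to scaling, the lattice with its marked half-periods is described by $t=(e_3-e_1)/(e_2-e_1)$, where $e_i=\wp(\omega_i)$. We prove the following.
\begin{enumerate}
\item On every lattice, and whenever $l_i\notin\Zint+\frac12$ for all $i$, the set $\Pot(l,M)$ has $p_6(M)$ elements counted with multiplicity (Theorem \ref{thm:count}).
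\item For each $l\in\Zint_{\ge0}^4$ and all but finitely many $t$, it has $p_6(M)$ distinct elements, and their spectral curves are nonsingular (Theorem \ref{thm:generic}).
\item For generic $t$, the number of potentials of each genus and the number of spectral curves of each degree and type are given by explicit formulae (Theorem \ref{thm:genus}, Corollary \ref{cor:curves}).
\item For $l$ outside an algebraic hypersurface and generic $t$, no poles coalesce, and Eq.(\ref{eq:ds}) has exactly $p_6(M)$ solutions. For $l=0$ and $M\ge3$ it has fewer (Theorem \ref{thm:distinct}).
\end{enumerate}
By (4), Treibich's conjecture is false for potentials with distinct poles. By (2), it is true for $\Pot(l,M)$.

We realize the potentials as the critical points of a function on Wilson's Calogero-Moser spaces \cite{Wil}. For the harmonic oscillator, the link between apparent singularities and these spaces was studied by Felder and Veselov \cite{FV}. We count the critical points at large coupling, where the poles gather in clusters labelled by partitions. This picture is due to Conti and Masoero \cite{CM}, who found it for the monster potentials of the ODE/IM correspondence. The series in (3) are those which Andrews and Rose \cite{AR,Ros} related to hyperelliptic curves on abelian surfaces.

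In section \ref{sec:CM} we set up the correspondence with critical points, and in section \ref{sec:count} we count them. Section \ref{sec:FG} is devoted to integer $l$ and to the genus, and section \ref{sec:distinct} to potentials with distinct poles. Examples are given in section \ref{sec:exa}, and a remaining problem in section \ref{sec:rmk}. The appendix lists the formulae for elliptic functions that we use.

\section{Apparent singularities and Calogero-Moser spaces}\label{sec:CM}

\subsection{Apparent singularities}\label{sec:app}
By Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}, a pole $x=a$ is apparent if and only if, for some $k\in\Zint_{>0}$,
\begin{equation}\label{eq:DG}
u(x)=\frac{k(k+1)}{(x-a)^2}+\sum_{r\ge0}u_r(x-a)^r,\qquad u_1=u_3=\dots=u_{2k-1}=0.
\end{equation}
At a regular point we set $k=0$. In Eq.(\ref{eq:u}), such a pole is formed by $k(k+1)/2$ of the points $\pm\delta_j$. We call it \emph{multiple} if $k\ge2$. If there is no multiple pole, then Eq.(\ref{eq:DG}) at the points $\pm\delta_j$ is equivalent to Eq.(\ref{eq:ds}) \cite{Tak}.

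As in \cite{CFV}, let $W_a$ be the space of germs $(x-a)^{-k}\sum_{r\ge0}b_r(x-a)^r$ with $b_1=b_3=\dots=b_{2k-1}=0$. By Eq.(\ref{eq:DG}), it is preserved by $H$ and contains all solutions to $H\psi=E\psi$. It is also preserved by multiplication by holomorphic functions that are even about $a$. A product of two of its elements has no residue, and neither has $u^2$.

We will often use two remarks. First, if apparent poles merge into a pole of order two of a limiting potential, then that pole is apparent, because the monodromy along a small circle around it remains trivial. Secondly, rescale $x$ so that $e_2-e_1=1$. For each pattern of coincidences among the $\delta_j$, Eq.(\ref{eq:DG}) is algebraic in $c=(c_0,\dots,c_3)$, $t$ and the $\wp(\delta_j)$. Hence the polynomials $\prod_j(z-\wp(\delta_j))$ attached to $\Pot(l,M)$ form a constructible family over the space of $(c,t)$.

\subsection{Stationary points}
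The Calogero-Moser space $\mathcal C_m$ is the quotient by $GL_m$ of the set of quadruples $(X,Y,v,w)$, consisting of two $m\times m$ matrices, a column and a row, such that
\begin{equation}\label{eq:CM}
[X,Y]+1=vw .
\end{equation}
We use the following results of Wilson \cite{Wil}. The action is free, so that Eq.(\ref{eq:CM}) is of maximal rank, and $\mathcal C_m$ is a smooth irreducible affine symplectic variety. On a dense open set there are coordinates $(x_j,y_j)$ in which $X=\mathrm{diag}(x_j)$, $Y_{jj}=y_j$ and $Y_{jj'}=1/(x_j-x_{j'})$. The action $(X,Y)\mapsto(\lambda X,\lambda^{-1}Y)$ of $\Cplx^*$ has exactly $p(m)$ fixed points, where $p(m)$ is the number of partitions of $m$.

To treat infinitesimal deformations, we allow entries in $\Cplx[\epsilon]/(\epsilon^2)$. Let $U(x)$ be holomorphic near the spectrum of $X$. We call a solution to Eq.(\ref{eq:CM}) \emph{stationary for} $U$ if there is a matrix $B$ such that
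\begin{equation}\label{eq:stat}
[B,X]=2Y,\qquad [B,Y]=U'(X),\qquad Bv=0,\qquad wB=0.
\end{equation}
These are the Lagrange multiplier equations for $\tr(Y^2-U(X))$ under the constraint (\ref{eq:CM}).

\begin{lemma}\label{lem:trace}
At a stationary point, each regular function on $\mathcal C_m$ is given by a universal polynomial in the $\tr X^a$ and in the coefficients of the remainder of $U'(x)$ modulo $\det(x-X)$.
\end{lemma}
\begin{proof}
The regular functions are generated by $\tr Z$ and $wZv$, where $Z$ runs over the words in $X$ and $Y$. We use induction on the number $b$ of letters $Y$. For $b=0$, Eq.(\ref{eq:CM}) gives $wX^av=\tr X^a$. For $b>0$, it allows us to reorder a word at the cost of terms already known, so it suffices to treat $X^aY^b$. Both $\tr Z$ and $wZv$ vanish for $Z=[B,X^{a+1}Y^{b-1}]$. Expand the commutator by Eq.(\ref{eq:stat}), replace $U'$ by its remainder, and reorder. We obtain $2(a+1)\tr X^aY^b$ and $2(a+1)wX^aY^bv$ respectively, plus known terms.
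\end{proof}

\begin{lemma}\label{lem:app}
Let $(X,Y,v,w)$ be stationary for $U$ over $\Cplx[\epsilon]/(\epsilon^2)$, with $X$ nilpotent. Write $U(x)+2\tr(x-X)^{-2}=u(x)+\epsilon h(x)$. Then the pole $x=0$ of $u$ is apparent, and $\Res_0h\psi_1\psi_2=0$ for any two solutions to $H\psi=E\psi$ with the same $E$.
\end{lemma}
\begin{proof}
Set $R=(x-X)^{-1}$ and $H_\epsilon=H+\epsilon h=-d^2/dx^2+U+2wR^2v$. Eqs.(\ref{eq:CM}, \ref{eq:stat}) give
\begin{equation}\label{eq:R}
RvwR=R^2+[R,Y],\qquad 2RYR=[B,R].
\end{equation}
Following the construction of the adelic Grassmannian in \cite{Wil}, let $W$ be the space of series $\psi=\varphi(x)+wR\theta$, where the power series $\varphi$ and the column $\theta$ satisfy $\varphi(X)v+Y\theta=0$. We claim that $H_\epsilon W\subset W$. By Eq.(\ref{eq:R}),
\[
H_\epsilon\psi=-\varphi''+U\psi+2wR^2\bigl(\varphi(x)-\varphi(X)\bigr)v+wRB\theta .
\]
This equals $\tilde\varphi+wR\tilde\theta$, with a power series $\tilde\varphi$ and $\tilde\theta=(B+U(X))\theta+2\varphi'(X)v$. A Laurent polynomial that is $O(x^{-2})$ at infinity has no residue. Hence
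\[
\tilde\varphi(X)v=\Res_0(Rv\,H_\epsilon\psi)=\Res_0\bigl((U\varphi-\varphi'')Rv+U\,RvwR\,\theta+2\varphi\,RvwR^2v\bigr).
\]
By Eq.(\ref{eq:R}), we have $\Res_0U\,RvwR=U'(X)+[U(X),Y]$ and $2RvwR^2v=2R^3v+BRv-2YR^2v$. Therefore
\[
\tilde\varphi(X)v=(B+U(X))\varphi(X)v+[B+U(X),Y]\theta-2Y\varphi'(X)v=-Y\tilde\theta ,
\]
which proves the claim.

Choose $r\ge0$ so that $x^{r+2}h$ is regular at $0$, and set $\Gamma_j=x^j\Cplx[[x]]+\epsilon x^{j-r}\Cplx[[x]]$. For large $j$, the space $\Gamma_j$ has finite codimension in $W$, and $H_\epsilon-E:\Gamma_{j+2}\to\Gamma_j$ is bijective. So the kernel of $H_\epsilon-E$ on $W$ is isomorphic to that of the induced map $W/\Gamma_{j+2}\to W/\Gamma_j$. Its dimension over $\Cplx$ is at least $\dim\Gamma_j/\Gamma_{j+2}=4$. It follows that $H-E$ has two independent Laurent solutions, and that each of them lifts to a solution $\psi_1+\epsilon\chi$ of $H_\epsilon-E$. The former converge because the singularity is regular. Finally, $h\psi_1\psi_2=-\psi_2(H-E)\chi=(\chi'\psi_2-\chi\psi_2')'$ has no residue.
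\end{proof}

\begin{lemma}\label{lem:exist}
Let $m=k(k+1)/2$, and let $U=\sum_{r\ge0} u_rx^r$ satisfy $u_1=u_3=\dots=u_{2k-1}=0$. Then $\mathcal C_m$ contains a point that is stationary for $U$ and has $X$ nilpotent.
\end{lemma}
\begin{proof}
Identify $\Cplx^m$ with $\Cplx[\xi,\eta]/(\xi,\eta)^k$. Let $v=1$, and let $w$ be $m$ times the constant term. On polynomials of degree $j$, set
\[
X=\xi+\alpha_j\partial_\eta,\qquad Y=\eta-\alpha_j\partial_\xi,\qquad \alpha_j=\frac m{j(j+1)}-\frac12\quad(j\ge1),\qquad\alpha_0=0 .
\]
Since $\alpha_k=0$, the commutator $[X,Y]$ acts in each degree $j<k$ as $(j+2)\alpha_{j+1}-j\alpha_j$. This is $m-1$ for $j=0$ and $-1$ otherwise, so Eq.(\ref{eq:CM}) holds. As $X$ raises $\deg_\xi-\deg_\eta$ by one, we have $X^{2k-1}=0$. Thus $U'(X)=\sum_{0<i<k}2i\,u_{2i}X^{2i-1}$.

The operators $e=\xi\partial_\eta$ and $f=\eta\partial_\xi$ annihilate $v$ and $w$, and satisfy $[e,X]=[f,Y]=0$, $[e,Y]=X$, $[f,X]=Y$. Hence $[X^2+2e,Y]=Xvw+vwX$, and
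\[
[(X^2+2e)^i,Y]=\sum_{a+b=2i-1}X^avwX^b=[X^{2i},Y]+2iX^{2i-1}.
\]
So $B=2f+\sum_{0<i<k}u_{2i}\bigl((X^2+2e)^i-X^{2i}\bigr)$ satisfies Eq.(\ref{eq:stat}).
\end{proof}

\subsection{Potentials as critical points}
Take discs $D_1,\dots,D_r$ such that all the sets $\pm D_s+\omega$ $(\omega\in\Omega)$ are disjoint, and integers $m_s$ with sum $M$. The corresponding \emph{chart} is the open subset of $\prod_s\mathcal C_{m_s}$ on which the spectrum of $X_s$ lies in $D_s$. Let $x_1,\dots,x_M$ be the eigenvalues of all the $X_s$. Set $K(x,x')=\wp(x+x')+\wp(x-x')$, and subtract $(x-x')^{-2}$ if $x$ and $x'$ lie in the same disc. Then
\begin{equation}\label{eq:F}
F=\sum_s\tr Y_s^2-\sum_jV(x_j)-\sum_{j,j'}K(x_j,x_{j'})
\end{equation}
is holomorphic on the chart. Where the $x_j$ are distinct, we have
\[
F=\sum_j\bigl(y_j^2-V(x_j)-\wp(2x_j)\bigr)-\sum_{j\ne j'}\bigl(\wp(x_j-x_{j'})+\wp(x_j+x_{j'})\bigr).
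\]
This is the Hamiltonian of the Inozemtsev system, and its equilibria are given by Eq.(\ref{eq:ds}).

The function $F$ does not depend on the chart, in the following sense. A disc can be moved by $(X,Y)\mapsto(\pm X+\omega,\pm Y)$. It can also be subdivided. Indeed, if $X=X'\oplus X''$ with disjoint spectra, then the diagonal blocks of $(X,Y,v,w)$ satisfy Eq.(\ref{eq:CM}), and the other blocks of $Y$ are uniquely determined by that equation. This identifies $\mathcal C_m$ locally with $\mathcal C_{m'}\times\mathcal C_{m''}$ and respects the coordinates $(x_j,y_j)$. By density, both operations preserve $F$.

To a point of the chart we attach the potential (\ref{eq:u}) with $\delta_j=x_j$.

\begin{prop}\label{prop:crit}
(i) The critical points of $F$ correspond bijectively to the elements of $\Pot(l,M)$ having $m_s$ of the points $\delta_j$ in $D_s$ for each $s$. The critical point depends continuously on the $\delta_j$, on $c$ and on the lattice.\\
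(ii) Let $l\in\Zint_{\ge0}^4$. If the critical point of $u$ is degenerate, then there is a nonconstant even elliptic function $h$ such that
\begin{equation}\label{eq:res}
h\psi_1\psi_2\ \text{ has no residues whenever }H\psi_1=E\psi_1,\ H\psi_2=E\psi_2,\ E\in\Cplx .
\end{equation}
\end{prop}
\begin{proof}
On $D_s$ we have $u=U_s+2\tr(x-X_s)^{-2}$ with $U_s(x)=V(x)+2\sum_jK(x,x_j)$. Moreover, $dF=\sum_s\tr(2Y_s\,dY_s-U_s'(X_s)\,dX_s)$. So a point is critical if and only if its $s$th component is stationary for $U_s$ for every $s$. After subdividing, we may assume that each $X_s$ has one eigenvalue. By Lemma \ref{lem:app}, the potential of a critical point lies in $\Pot(l,M)$. Lemma \ref{lem:exist} and Eq.(\ref{eq:DG}) give surjectivity. Lemma \ref{lem:trace} gives injectivity and continuity.

A nonzero vector in the kernel of the Hessian defines a critical point over $\Cplx[\epsilon]/(\epsilon^2)$, with potential $u+\epsilon h$. The function $h$ is even and elliptic. It satisfies Eq.(\ref{eq:res}) at $\pm\delta_j$ by Lemma \ref{lem:app}, and at $\omega_i$ because it is holomorphic and even about that point. If $h$ were constant, then the $\tr X_s^a$, and hence the $U_s$, would not vary. The vector would then be zero by Lemma \ref{lem:trace}.
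\end{proof}

We define the \emph{multiplicity} of $u\in\Pot(l,M)$ to be the Milnor number of $F$ at its critical point. It is one if and only if the critical point is nondegenerate.

\section{The number of potentials}\label{sec:count}

Set $\tau=\omega_3/\omega_1$. Let $\mathcal B$ be the set of $(c,\tau)$ such that $l_i\notin\Zint+\frac12$ for all $i$. It is open and connected.

\subsection{Conservation of the number}

\begin{prop}\label{prop:proper}
As $(c,\tau)$ ranges over a compact subset of $\mathcal B$, the points $\delta_j$ of the elements of $\Pot(l,M)$ stay away from $\frac12\Omega$.
\end{prop}
\begin{proof}
Otherwise there is a sequence of potentials, with parameters converging in $\mathcal B$, in which the distance $\varrho$ from some $\omega_i$ to the nearest point $\pm\delta_j$ tends to zero. A subsequence of $\varrho^2u(\omega_i+\varrho x)$ converges to
\[
u_\infty=\frac{a^2-1/4}{x^2}+2\sum_{j=1}^m\Bigl(\frac1{(x-\xi_j)^2}+\frac1{(x+\xi_j)^2}\Bigr),
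\]
where $a=l_i+\frac12\notin\Zint$, $m\ge1$, $\xi_j\ne0$, and the poles $\pm\xi_j$ are apparent.

Consider the functions $x^{1/2+a}R(x^2)$, where $R$ is rational of degree at most $0$ with poles only at the $\xi_j^2$, that belong to $W_{\xi_j}$ for every $j$. Each pole contributes $k$ parameters and $k$ linear conditions, so these functions form a nonzero finite-dimensional space. The operator $-d^2/dx^2+u_\infty$ preserves this space and lowers the degree of $R$. It therefore annihilates an element of least degree $d\le0$. The indicial equation at infinity gives $(a+2d)^2=a^2+4m$, that is, $a=m/d-d$ with $d<0$. In the same way $-a=m/d'-d'$ for an integer $d'<0$. Adding the two equations, we find $m=dd'$. Hence $a=d'-d\in\Zint$, a contradiction.
\end{proof}

\begin{prop}\label{prop:const}
For $(c,\tau)\in\mathcal B$ the set $\Pot(l,M)$ is finite, and the sum of the multiplicities of its elements is independent of $(c,\tau)$.
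\end{prop}
\begin{proof}
For fixed parameters, the polynomials $\prod_j(z-\wp(\delta_j))$ form a constructible subset of $\Cplx^M$. It is compact by Proposition \ref{prop:proper} and section \ref{sec:app}, and hence finite. For nearby parameters, every potential is close to one of these, and by Proposition \ref{prop:crit} so is its critical point. The total Milnor number near an isolated critical point is preserved by holomorphic perturbation. So the sum is locally constant on $\mathcal B$.
\end{proof}

\subsection{Large coupling}
In this subsection we take $\omega_1=\pi\sqrt{-1}$ and $\mathrm{Im}\,\tau>1$.

\begin{lemma}\label{lem:sum}
There is a constant $C$, depending only on $M$, with the following property. Let $\delta$ be one of the poles $\pm\delta_j$ of $u\in\Pot(l,M)$, and let $0<r\le1$. If $V$ is holomorphic and $|V'(x)-V'(\delta)|\le\frac12|V'(\delta)|$ on $|x-\delta|\le r$, then $r^3|V'(\delta)|\le C$.
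\end{lemma}
\begin{proof}
Choose a circle centred at $\delta$, with radius between $r/2$ and $r$, whose distance from all the poles of $u-V$ is at least $r/(8M+4)$. On it $u-V=O(r^{-2})$ by Eq.(\ref{eq:wpser}). Since $u^2$ has no residues inside the circle,
\[
0=\oint u^2dx=8\pi\sqrt{-1}\sum_aV'(a)+O(r^{-3}),
\]
where $a$ runs over the enclosed points $\pm\delta_j$ (modulo $\Omega$) with repetition. By hypothesis, the sum has modulus at least $\frac12|V'(\delta)|$.
\end{proof}

Let $\mathcal G$ be the set of $(c,\tau)$ such that no $c_i$ vanishes and all zeros of $V'$ are simple. It is the complement of a proper analytic subset, as the example $V=4\wp(2x)$ shows. For $(c,\tau)\in\mathcal G$, the function $V'$ has four triple poles and twelve zeros $\pm\beta_1,\dots,\pm\beta_6$.

Consider a potential with parameters $(\varepsilon^{-4}c,\tau)$, and let $\varrho$ be the distance from its pole $\delta_j$ to the set of zeros and poles of $V'$. Lemma \ref{lem:sum} applies to $\varepsilon^{-4}V$, with $r$ a fixed small multiple of $\varrho$. It gives $\varrho^3|V'(\delta_j)|=O(\varepsilon^4)$. The left-hand side is comparable to $\varrho^4$ near the zeros of $V'$, and is bounded below elsewhere. Therefore
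\begin{equation}\label{eq:loc}
\delta_j\equiv\pm\beta_s+O(\varepsilon)\quad\text{for some }s\qquad(\varepsilon\to0),
\end{equation}
locally uniformly on $\mathcal G$.

\begin{thm}\label{thm:count}
Let $\Omega$ be any lattice, and let $l\in\Cplx^4$ with $l_i\notin\Zint+\frac12$ for all $i$. Then $\Pot(l,M)$ is finite, and the sum of the multiplicities of its elements is $p_6(M)$. For $(c,t)$ outside a proper algebraic subset, all multiplicities are one.
\end{thm}
\begin{proof}
We count for the parameters $(\varepsilon^{-4}c,\tau)\in\mathcal B$, where $(c,\tau)\in\mathcal G$ and $\varepsilon$ is small. By Eq.(\ref{eq:loc}), it suffices to use the charts given by small discs around $\beta_1,\dots,\beta_6$, with $m_1+\dots+m_6=M$. Substitute $X_s=\beta_s+\varepsilon\tilde X_s$ and $Y_s=\varepsilon^{-1}\tilde Y_s$. Up to an additive constant,
\begin{equation}\label{eq:harm}
\varepsilon^2F=\sum_{s=1}^6\tr\bigl(\tilde Y_s^2-\tfrac12V''(\beta_s)\tilde X_s^2\bigr)+O(\varepsilon)
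\end{equation}
uniformly on compact sets. At a critical point, the spectra of the $\tilde X_s$ are bounded by Eq.(\ref{eq:loc}), and the derivatives of $\varepsilon^2U_s(\beta_s+\varepsilon x)$ are bounded for bounded $x$. By Lemma \ref{lem:trace}, the critical points stay in a compact subset of $\prod_s\mathcal C_{m_s}$.

A linear change of $(\tilde X_s,\tilde Y_s)$ with determinant one turns the $s$th term of Eq.(\ref{eq:harm}) into a nonzero multiple of $\tr XY$, which is the Hamiltonian of the action of $\Cplx^*$. Its critical points are the $p(m_s)$ fixed points. They are nondegenerate, because an isolated fixed point has no zero weight. Hence, for small $\varepsilon$, the function $F$ has exactly $\prod_sp(m_s)$ critical points in the chart, all nondegenerate. The sum over $(m_s)$ is $p_6(M)$, and Proposition \ref{prop:const} gives the first assertion. We have also found $p_6(M)$ distinct potentials on an open set of parameters, so the second follows by constructibility.
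\end{proof}

\section{Finite-gap potentials and their genus}\label{sec:FG}

Throughout this section $l\in\Zint_{\ge0}^4$. The half-periods are then apparent by Eq.(\ref{eq:DG}), and each $u\in\Pot(l,M)$ is finite-gap by \cite{GW}.

\subsection{Monodromy}
We recall the description of the eigenfunctions by a doubly-periodic function, as in \cite{Tak}. Set $\cK=-\frac14\partial_x^3+u\partial_x+\frac12u'$. The solutions to $\cK\phi=E\phi'$ are the linear combinations of products of two solutions to $H\psi=E\psi$. The finite-gap property means that one of them has the form
\begin{equation}\label{eq:Xi}
\Xi(x,E)=\sum_{j=0}^ga_j(x)E^{g-j},\qquad a_0=1,\quad a_{j+1}'=\cK a_j,\quad a_{g+1}=0 .
\end{equation}
The $a_j$ are differential polynomials in $u$, and are even and elliptic. As $g$ is minimal, $\Xi$ is unique, and $\Xi(\cdot,E)\not\equiv0$ for every $E$. The spectral polynomial is
\begin{equation}\label{eq:Q}
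Q(E)=\Xi^2(E-u)+\tfrac12\Xi\,\Xi''-\tfrac14\Xi'^2 .
\end{equation}
Set $y=\sqrt{-Q(E)}$. The functions $\psi_\pm=\sqrt\Xi\exp(\pm\int y\,dx/\Xi)$ are solutions to $H\psi=E\psi$, with product $\Xi$ and Wronskian $2y$. They satisfy $\psi_\pm(x+2\omega_j)=e^{\pm\rho_j}\psi_\pm(x)$ for $j=1,3$. Integrating $(\psi_-\partial_E\psi_+'-\psi_-'\partial_E\psi_+)'=-\Xi$ over a period, we get
\begin{equation}\label{eq:I}
\partial_E\rho_j=-\frac{I_j(E)}{2y},\qquad I_j(E)=\int_{x_0}^{x_0+2\omega_j}\Xi(x,E)\,dx .
\end{equation}
Here $I_j$ is a polynomial of degree $g$.

The operator $A=\Xi\partial_x-\frac12\Xi'$ acts on the solution space as a nonzero traceless matrix with $A^2=-Q$. It commutes with the translation $T_j$ by $2\omega_j$. Hence $T_j=C_j+S_jA$, where $C_j=\cosh\rho_j$ and $S_j=y^{-1}\sinh\rho_j$ are entire in $E$, and $C_j^2+QS_j^2=1$. We call $u$ \emph{regular} if
\begin{enumerate}
\item[(R1)] the roots of $Q$ are simple;
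\item[(R2)] $I_1$ and $I_3$ have no common root;
\item[(R3)] $S_1$ and $S_3$ have no common zero, that is, $T_1$ and $T_3$ are never both scalar.
\end{enumerate}
The identity (\ref{eq:J}) in the next proof is of the same kind as the string equation of Whitham theory \cite{Kri}.

\begin{prop}\label{prop:reg}
For $\tau$ outside a countable set, all elements of all the sets $\Pot(l,M)$ with $l\in\Zint_{\ge0}^4$ are regular.
\end{prop}
\begin{proof}
For fixed $l$, $M$ and $g$, the pairs $(u,\Xi)$ form a constructible family with finite fibres over the $t$-line. So, apart from countably many $\tau$, all potentials lie in countably many local families in which $u$, $\Xi$ and the roots of $Q$ are holomorphic in $\tau$ and the roots have constant multiplicity. Take such a family, with $\omega_1=1/2$. We claim that
\begin{equation}\label{eq:J}
J:=\partial_E\rho_1\,\partial_\tau\rho_3-\partial_\tau\rho_1\,\partial_E\rho_3=-\tfrac12 .
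\end{equation}
The pair $(\rho_1,\rho_3)$ is defined up to a common sign and constants, so $J$ is single-valued and holomorphic where $Q\ne0$. Let $e(\tau)$ be a root of multiplicity $r$, and set $\sigma=E-e(\tau)$. Near it, $\rho_j\equiv\sigma^{r/2}h_j(\sigma,\tau)$ modulo $\pi\sqrt{-1}\Zint$, where $h_j$ is holomorphic and $h_j(0,\tau)$ is a nonzero multiple of $S_j(e)$. Computing the Jacobian in the variables $(\sigma,\tau)$, we find
\begin{equation}\label{eq:Jloc}
J=\tfrac r2\,\sigma^{r-1}(h_1\partial_\tau h_3-h_3\partial_\tau h_1)+O(\sigma^r).
\end{equation}
Thus $J$ is entire in $E$. For large $E$, we have $y/\Xi=\sqrt{-E}\,(1+O(E^{-1}))$ on paths that avoid the poles of $u$. So $\rho_j\equiv2\omega_j\sqrt{-E}+O(E^{-1/2})$, the expansion being convergent and holomorphic in $\tau$. Hence $J=-\frac12+O(E^{-1})$, and the claim follows.

By Eqs.(\ref{eq:J}, \ref{eq:Jloc}), we have $r=1$ and $h_j(0,\tau)\ne0$ for some $j$. For this $j$, both $S_j(e)$ and $I_j(e)$ are nonzero. Where $Q\ne0$, Eqs.(\ref{eq:I}, \ref{eq:J}) show that $(I_1,I_3)\ne(0,0)$ and that $(\rho_1,\rho_3)$ are local coordinates on the space of $(E,\tau)$. The common zeros of $S_1$ and $S_3$ are therefore isolated in that space, and we discard the corresponding values of $\tau$.
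\end{proof}

\subsection{Nondegeneracy}

\begin{prop}\label{prop:rigid}
If $u$ is regular, then every even elliptic function $h$ satisfying Eq.(\ref{eq:res}) is constant.
\end{prop}
\begin{proof}
Set $I_j[h]=\int_{x_0}^{x_0+2\omega_j}h\,\Xi\,dx$, a polynomial in $E$ of degree at most $g$. Let $e$ be a root of $Q$. Then $\Xi(x,e)=\Lambda^2$ for a solution $\Lambda$. A second solution is $\Lambda G$, where $G'=\Lambda^{-2}$. The periods $\gamma_1,\gamma_3$ of $G'$ are not both zero, by (R3). Integrating $h\cdot\Lambda\cdot\Lambda G$ around a period parallelogram gives $\gamma_1I_3[h]=\gamma_3I_1[h]$ at $E=e$. The same holds with $1$ in place of $h$. By (R1), $Q$ divides $I_1[h]I_3-I_3[h]I_1$, which has smaller degree and so vanishes. By (R2), $I_j[h]=\kappa I_j$ for a constant $\kappa$. Subtracting $\kappa$ from $h$, we may assume that $I_1[h]=I_3[h]=0$.

Let $\mathcal E$ be the space of even elliptic functions $h$ that satisfy Eq.(\ref{eq:res}) and $I_1[h]=I_3[h]=0$. We must show that $\mathcal E=0$. The coefficient of $E^g$ in $h\,\Xi$ shows that $h\in\mathcal E$ has no residues and no periods. So $h=f'$ for a unique odd elliptic function $f$. The operator $\cK$ is skew-symmetric. Hence, if $\cK\phi=E\phi'$, then $\phi\,\cK f-Eh\phi$ is the derivative of a differential polynomial in $u$, $f$ and $\phi$. It follows that $f'\mapsto\cK f$ is an endomorphism of $\mathcal E$.

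Next we show that $\dim\mathcal E<\infty$. Fix a point, with $k\ge0$ as in Eq.(\ref{eq:DG}). Take solutions $\psi_1,\psi_2$ with initial values independent of $E$ at a nearby regular point, and let $\Pi$ be the span of the Taylor coefficients at $E=0$ of all such products $\psi_1\psi_2$. The space $\Pi$ contains the kernel of $\cK$, which has elements of orders $-2k$, $1$ and $2k+2$ at our point. These are the exponents of $\cK$. For $\phi\in\Pi$ of positive order, there is $\tilde\phi\in\Pi$ with $\cK\tilde\phi=\phi'$. Subtracting an element of the kernel, we arrange that the order of $\tilde\phi$ is not an exponent. It then exceeds the order of $\phi$ by two. Thus $\Pi$ has elements of every order $\ge2k+1$. By Eq.(\ref{eq:res}), $h$ has a pole of order at most $2k+1$, and no pole if $k=0$. So $\mathcal E$ is finite-dimensional.

If $\mathcal E\ne0$, then the endomorphism has an eigenvector. This is a nonzero odd elliptic function $f$ with $\cK f=Ef'$ for some $E$. By (R3), one of the $T_j\in SL_2$ is not scalar, so its invariants in the symmetric square of the solution space form a line. Hence $f$ is proportional to the even function $\Xi(\cdot,E)$, which is impossible.
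\end{proof}

\begin{thm}\label{thm:generic}
Let $l\in\Zint_{\ge0}^4$ and $M\ge0$. For all but finitely many $t$, the set $\Pot(l,M)$ consists of exactly $p_6(M)$ potentials, and their spectral polynomials have simple roots.
\end{thm}
\begin{proof}
By Propositions \ref{prop:crit} (ii), \ref{prop:reg} and \ref{prop:rigid}, all multiplicities are one for $t$ outside a countable set. Theorem \ref{thm:count} then gives $p_6(M)$ potentials, and they satisfy (R1). Let $g_{\max}$ be their largest genus for one such uncountable set of $t$, on which their genera are constant. The set of $t$ for which there are $p_6(M)$ potentials, all of genus at most $g_{\max}$ and satisfying (R1), is constructible and infinite. So its complement is finite.
\end{proof}

\subsection{The genus}
Let $\tau$ lie outside the countable set of Proposition \ref{prop:reg}. The \emph{degree} of $u\in\Pot(l,M)$ is $n=\frac12\sum_il_i(l_i+1)+2M$.

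For $0\le i,j\le3$, set $\chi_{ij}=1$ if $ij=0$ or $i=j$, and $\chi_{ij}=-1$ otherwise. Let $e$ be a root of $Q$. By (R3), $\Lambda_e=\sqrt{\Xi(x,e)}$ is, up to a constant factor, the only solution with $E=e$ that is periodic up to signs. It satisfies
\[
\Lambda_e(x+2\omega_i)=\chi_{ij}\Lambda_e(x)\quad(0\le i\le3),\qquad\Lambda_e(-x)=s(e)\Lambda_e(x)
\]
for a unique $j$, the \emph{class} of $e$, and a \emph{sign} $s(e)=\pm1$. Let $\mu_j$ be the number of roots of class $j$. Then $\mu=(\mu_0,\dots,\mu_3)$ is the \emph{type} of \cite{Tre2}, and $2g+1=\sum_j\mu_j$. Set
\begin{equation}\label{eq:nu}
\nu_j=\frac14\sum_{i=0}^3\chi_{ij}(-1)^{l_i}(2l_i+1),\qquad\text{so that}\quad 2n+1=\sum_j\nu_j^2+4M .
\end{equation}
Let $\mathbb T$ be the set of $\mu\in\Zint_{\ge0}^4$ with $\mu_0+1\equiv\mu_1\equiv\mu_2\equiv\mu_3\pmod2$. The numbers $(-1)^{l_i}(2l_i+1)$ run through $1+4\Zint$. Hence $l\mapsto\nu$ is a bijection onto the set of $\nu\in\Zint^4$ with $(|\nu_j|)_j\in\mathbb T$ and $\sum_j\nu_j\equiv1\pmod4$.

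\begin{lemma}\label{lem:sign}
The sum of the signs of the roots of class $j$ is $\nu_j$.
\end{lemma}
\begin{proof}
Let $\psi_1$ and $\psi_2$ be the solutions that have definite parity about $\omega_i$ and leading terms $(x-\omega_i)^{-l_i}$ and $(x-\omega_i)^{l_i+1}$. As $\Xi$ is even about $\omega_i$, we have $\Xi=b(E)\psi_1^2+\tilde b(E)\psi_2^2$ and $Q=(2l_i+1)^2b\tilde b$. By the recursion (\ref{eq:Xi}), $a_j$ has a pole of exact order $2j$ at $\omega_i$ for $j\le l_i$. So $b$ is a polynomial of degree $g-l_i$. Thus $\Lambda_e$ is proportional to $\psi_2$ for $g-l_i$ roots, and to $\psi_1$ for the other $g+1+l_i$. For a root of class $j$, the parity of $\Lambda_e$ about $\omega_i$ is $\chi_{ij}s(e)$. The sum of these parities over all roots is therefore $(-1)^{l_i}(2l_i+1)$. It remains to invert the matrix $(\chi_{ij})$, whose square is $4$.
\end{proof}

The next lemma is an elementary form of the correspondence between even potentials and theta characteristics used in \cite{TV,Tre2}.

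\begin{lemma}\label{lem:Darboux}
Let $Q$ be the spectral polynomial of an element of $\bigcup_{l,M}\Pot(l,M)$. All elements with this spectral polynomial have the same degree and assign the same classes to its roots. They correspond bijectively to the sign functions $s$ with $\sum_es(e)\equiv1\pmod4$.
\end{lemma}
\begin{proof}
The congruence is necessary by Lemma \ref{lem:sign}. For a root $e$, consider the Darboux transform $\tilde u=u-2(\log\Lambda_e)''$. For $E\ne e$, the map $\psi\mapsto\psi'-(\Lambda_e'/\Lambda_e)\psi$ is an isomorphism of solution spaces that commutes with the translations and reverses parity. So the poles of $\tilde u$ are apparent. By Eq.(\ref{eq:log}), $\tilde u$ is again of the form (\ref{eq:u}), with the same degree.

The functions $C_1$ and $C_3$ are unchanged. For a regular potential, the roots of $Q$ are exactly the solutions to $C_1^2=C_3^2=1$, and their classes are given by the values of $C_1$ and $C_3$. So $Q$ and the classes are unchanged. The new eigenfunction at $e$ is $1/\Lambda_e$. Hence the transformation is an involution, and it reverses every sign except $s(e)$. Composing two transformations, we can reverse any two signs. Thus all the stated sign functions occur.

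It remains to show that $Q$ and $s$ determine $u$. By the transformations above, we may assume that $\sum_es(e)=1$, so that $l_0=0$. Then $\Xi(0,E)=\prod_{s(e)=-1}(E-e)$ and $\Xi'(0,E)=0$. By Eq.(\ref{eq:Q}), $2a_1-u$ is the coefficient of $E^{2g}$ in $Q$, and $\Xi''(0,E)$ is then determined as well. Eliminating $u$ turns Eq.(\ref{eq:Xi}) into a system of third-order differential equations for $a_1,\dots,a_g$, whose initial values are known. This determines $u$.
\end{proof}

For $m\ge0$, set
\[
\Theta_m(q)=1+\sum_{k\ge1}(-1)^k\frac{m+2k}{m+k}\binom{m+k}kq^{k(m+k)} .
\]
Let $N(\mu,d)$ be the number of spectral polynomials of even potentials with type $\mu$ and degree $n$, where $2n+1=\sum_j\mu_j^2+4d$.

\begin{thm}\label{thm:genus}
The following hold for $t$ outside a countable set, and, in each fixed degree, for all but finitely many $t$.\\
(i) We have $N(\mu,d)=0$ unless $\mu\in\mathbb T$ and $d\in\Zint_{\ge0}$. For $\mu\in\mathbb T$,
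\begin{equation}\label{eq:N}
\sum_{d\ge0}N(\mu,d)q^d=P(q)\prod_{j=0}^3\Theta_{\mu_j}(q).
\end{equation}
(ii) Let $\nu$ be given by Eq.(\ref{eq:nu}). Each element of $\Pot(l,M)$ has type $\mu_j=|\nu_j|+2k_j$ for some $k\in\Zint_{\ge0}^4$, and then has genus $g=\frac12\bigl(\sum_j|\nu_j|-1\bigr)+\sum_jk_j$. The number of elements with a given $k$ is
\begin{equation}\label{eq:dist}
N\Bigl(\mu,\;M-\sum_{j=0}^3k_j(|\nu_j|+k_j)\Bigr)\prod_{j=0}^3\binom{\mu_j}{k_j}.
\end{equation}
\end{thm}
\begin{proof}
By Lemmas \ref{lem:sign} and \ref{lem:Darboux}, the elements of $\Pot(l,M)$ correspond to the pairs $(Q,s)$ of degree $n$ in which the signs of class $j$ add up to $\nu_j$. For a given $Q$ of type $\mu$, there are $\prod_j\binom{\mu_j}{k_j}$ such $s$. Together with Eq.(\ref{eq:nu}), this proves (ii) and shows that $\mu\in\mathbb T$. One of the two constant sign functions satisfies the congruence, and for it $d=M$. So $d\in\Zint_{\ge0}$.

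Each $\mu\in\mathbb T$ equals $(|\nu_j|)_j$ for some $l$. Summing Eq.(\ref{eq:dist}) over $k$, we obtain
\[
p_6(d)=\sum_{k}N\Bigl(\mu+2k,\;d-\sum_jk_j(\mu_j+k_j)\Bigr)\prod_j\binom{\mu_j+2k_j}{k_j}\qquad(\mu\in\mathbb T).
\]
These equations determine $N$ by induction on $d$. They are satisfied by Eq.(\ref{eq:N}) provided that
\[
\sum_{k\ge0}\binom{m+2k}kq^{k(m+k)}\Theta_{m+2k}(q)=1\qquad(m\ge0).
\]
Only the powers $q^{\kappa(m+\kappa)}$ occur on the left. For $\kappa\ge1$, the coefficient of this power equals the coefficient of $z^m$ in the right-hand side of the Chebyshev identity
\begin{equation}\label{eq:Cheb}
z^r+z^{-r}=\sum_{0\le i\le r/2}(-1)^i\frac r{r-i}\binom{r-i}i(z+z^{-1})^{r-2i}
\end{equation}
with $r=m+2\kappa$, and so it is zero.

Finally, a fixed degree involves finitely many pairs $(l,M)$. The class of a root can be read from the orders of $\Xi(x,e)$ at the half-periods. So the counts are constructible functions of $t$, and the exceptional set is finite.
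\end{proof}

\begin{cor}\label{cor:curves}
Let $t$ be as in Theorem \ref{thm:genus}, let $N_{n,g}$ be the number of spectral polynomials of even potentials with degree $n$ and genus $g$, and set
\[
\mathcal A=\prod_{r\ge1}\Bigl(1+\frac{wq^{2r}}{(1-q^{2r})^2}\Bigr),\qquad\mathcal D=\prod_{r\ge1}\Bigl(1+\frac{wq^{2r-1}}{(1-q^{2r-1})^2}\Bigr).
\]
Then
\[
\sum_{n,g}N_{n,g}\,q^{n/2}w^g=\mathcal A\,\mathcal D^3+wq^{1/2}\mathcal A^3\mathcal D\prod_{r\ge1}\frac{(1-q^{2r})^8}{(1-q^r)^4}.
\]
For $\mu\in\mathbb T$ and $d\ge0$, we have $N(\mu,d)=0$ if and only if $\mu_1=\mu_2=\mu_3=0$ and either $d$ is odd, or $\mu_0=1$ and $d>0$.
\end{cor}
\begin{proof}
As in \cite{AR}, Eq.(\ref{eq:Cheb}) and Jacobi's triple product with $w=(z+z^{-1})^2$ give
\[
\sum_{k\ge0}q^{k^2}\Theta_{2k}w^k=\Theta_0\mathcal D,\qquad\sum_{k\ge0}q^{k(k+1)}\Theta_{2k+1}w^k=\Theta_1\mathcal A,
\]
with $\Theta_0=\prod_r(1-q^r)^2/(1-q^{2r})$ and $\Theta_1=\prod_r(1-q^{2r})^3$. Thus $P\Theta_1\Theta_0^3=1$, and $P\Theta_0\Theta_1^3=\prod_r(1-q^{2r})^8/(1-q^r)^4$. Summing Eq.(\ref{eq:N}) over odd and even $\mu_0$ gives the formula.

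The last product is the fourth power of $\sum_{r\ge0} q^{r(r+1)/2}$, and all its coefficients are positive by Legendre's theorem on sums of four triangular numbers. For $k\ge1$, the displayed identities show that all coefficients of $\Theta_{2k}/\Theta_0$ are positive, and that $\Theta_{2k+1}/\Theta_1$ is a series in $q^2$ with positive coefficients. This gives the second assertion.
\end{proof}

\section{Potentials with distinct poles}\label{sec:distinct}

We show that multiple poles do not occur for generic parameters, by degenerating $V$ to the Morse potential.

\subsection{Extensions of the Morse potential}
Set $z=e^x$. A \emph{Morse extension} with parameter $\alpha$ is a potential
\[
u=\tfrac14z^2-\alpha z-2\,\partial_x^2\log T(z),
\]
where $T$ is a polynomial with $T(0)\ne0$, all of whose poles are apparent. Set
\[
y_n(\xi)=\sum_{j=0}^n\frac{(-\xi)^j}{j!}\prod_{i=0}^{j-1}(n-i)(b-n-i).
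\]
If $T=1$ and $b=2\alpha-1\notin\Zint$, then substitution shows that the eigenfunctions of the form $e^{-z/2}z^\sigma R(z)$ with $R$ rational are the multiples of $e^{-z/2}z^{b/2}y_n(1/z)$, $n\ge0$. The following is an analogue of Oblomkov's theorem \cite{Obl} on the harmonic oscillator.

\begin{lemma}\label{lem:Morse}
Let $u$ be a Morse extension with $2\alpha\notin\Zint$. Then the roots of $T$, with their multiplicities, are the reciprocals of the nonzero roots of the Wronskian of finitely many distinct $y_n$, for some $b\in2\alpha+\Zint$.
\end{lemma}
\begin{proof}
Write $T=\prod_s(z-z_s)^{k_s(k_s+1)/2}$, and set $k_*=\sum_sk_s$. Let $W(\sigma,n)$ be the space of functions $e^{z/2}z^\sigma R(z)$ that lie in $W_a$ at every point $x=a$, where $R$ is rational, bounded at $z=\infty$ and $O(z^{-n})$ at $z=0$. It is cut out by $k_*$ linear conditions from the span of
\[
e^{z/2}z^{\sigma+i}\prod_s(z-z_s)^{-k_s},\qquad -n\le i\le k_* .
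\]
For large $n$ the conditions are independent, and $\dim W(\sigma,n)=n+1$.

For $n=-1$, the matrix of the conditions is square. Its entries are $z_s^{\sigma+i}\pi_{s,r}(\sigma+i)$ for $1\le r\le k_s$, where $\pi_{s,r}$ is a polynomial of exact degree $2r-1$. Its determinant is a Casorati determinant of quasi-polynomials with distinct bases $z_s$, and with distinct degrees for each base. It is therefore an exponential times a polynomial in $\sigma$ of degree $\sum_s\bigl(k_s^2-\binom{k_s}2\bigr)=\deg T$. So, if $\deg T>0$, then $W(\sigma,-1)\ne0$ for a nonempty finite set of $\sigma$.

Set $\sigma_*=-\alpha-\frac12$. The operator $H$ multiplies the leading term $z^{\sigma_0}$ at $z=0$ by $-\sigma_0^2$. It raises the exponent $\sigma_\infty$ of the leading term $e^{z/2}z^{\sigma_\infty}$ at infinity by exactly one, unless $\sigma_\infty=\sigma_*$, in which case it does not raise it. If $0\ne\psi\in W(\sigma,-1)$ and $\sigma_\infty\ne\sigma_*$, then $(H+\sigma_0^2)\psi$ is a nonzero element of $W(\sigma_\infty+1,-1)$. This step cannot be repeated indefinitely. Hence $W(\sigma_*,-1)\ne0$ if $\deg T>0$.

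The spaces $W(\sigma_*,n)$ are invariant under $H$. Their successive quotients have dimension at most one, and $H$ acts on them by the distinct numbers $-(\sigma_*-n)^2$. So their union has a basis of eigenfunctions
\[
\chi_n=e^{z/2}z^{\sigma_*-n}T_n(z)/T(z),\qquad T_n(0)\ne0,\quad\deg T_n=\deg T+n,
\]
indexed by a set $S\subset\Zint$ that has $n+1$ elements $\le n$ for all large $n$.

If $\deg T>0$, then $n_0=\min S$ is negative. The Darboux transformation by $\chi_{n_0}$ gives a Morse extension with parameter $\alpha+1$ and with the polynomial $T_{n_0}$, which has smaller degree. The new index set contains $(S\setminus\{n_0\})-1$, and equals it by counting. Repeating this step, we reach $T=1$ by transformations at distinct eigenvalues. The inverse transformations use the functions $1/\chi_{n_0}$, which are of the form $e^{-z/2}z^\sigma R(z)$. Crum's formula \cite{Cru} now expresses $u$ through the Wronskian of distinct eigenfunctions $e^{-z/2}z^{b/2}y_n(1/z)$.
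\end{proof}

\begin{lemma}\label{lem:simple}
Let $\mathcal N\subset\Zint_{\ge0}$ be finite. For all but finitely many $b$, the Wronskian of the $y_n(\xi)$, $n\in\mathcal N$, has only simple roots.
\end{lemma}
\begin{proof}
As $b\to\infty$, we have $y_n(\xi/b)\to(1-\xi)^n$, so every root of the Wronskian is asymptotic to $1/b$. Suppose that there is a multiple root for generic $b$. It is a nonzero algebraic function of $b$, all of whose branches vanish at $b=\infty$. Hence some branch has a pole at a finite point $b_0$. We obtain a contradiction by showing that the roots which tend to infinity as $\eta=b-b_0\to0$ are simple.

Call $n$ \emph{resonant} if $n'=b_0-n$ is an integer with $0\le n'<n$. If $n$ is not resonant, then $y_n$ keeps its degree at $\eta=0$. If $n$ is resonant, then $n'$ is not. Since $(n-i)(b-n-i)=n(b-n)-i(b-i)$, we then have $y_n=y_{n'}+\eta\tilde y_n$. The leading coefficient of $y_n$ has a simple zero at $\eta=0$, so $\tilde y_n$ has degree $n$ there.

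If both $n$ and $n'$ lie in $\mathcal N$, replace $y_n$ by $\tilde y_n$. This only divides the Wronskian by $\eta$. Let $\kappa_1>\dots>\kappa_k$ be the differences $n-n'$ for the remaining resonant $n\in\mathcal N$. By multilinearity, the Wronskian becomes $\sum_{I\subset\{1,\dots,k\}}\eta^{|I|}w_I(\xi,\eta)$. Each $w_I$ is a Wronskian of polynomials whose degrees are distinct and are kept at $\eta=0$. It thus has degree $d_0+\sum_{i\in I}\kappa_i$ in $\xi$, for a fixed $d_0$, and keeps this degree at $\eta=0$.

The part of the Newton polygon that governs the large roots therefore has the vertices $(d_0+\kappa_1+\dots+\kappa_j,\,j)$, $0\le j\le k$. Its edges have height one. So the $j$th edge gives $\kappa_j$ roots, asymptotic to the distinct solutions of $\eta\,\xi^{\kappa_j}=\mathrm{const}\ne0$. These roots are simple.
\end{proof}

By the two lemmas, \emph{for $\alpha$ outside a countable set, no Morse extension has a multiple pole}.

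\subsection{The number of solutions to Eq.(\ref{eq:ds})}
We count the solutions modulo $\Omega$, permutations and changes of sign of the $\delta_j$.

\begin{thm}\label{thm:distinct}
(i) For $(c,t)$ outside a proper algebraic subset, no element of $\Pot(l,M)$ has a multiple pole, and Eq.(\ref{eq:ds}) has exactly $p_6(M)$ solutions. In particular, this holds for every $l\in\Zint_{\ge0}^4$ outside an algebraic hypersurface and all but finitely many $t$.\\
(ii) For $l=0$ and $M\ge3$, Eq.(\ref{eq:ds}) has fewer than $p_6(M)$ solutions on every lattice.
\end{thm}
\begin{proof}
Here a multiple pole always means one outside $\frac12\Omega$.

(i) Let $\Delta(\zeta;c,\tau)$ be the monic polynomial whose roots, for generic parameters, are the distinct values of $\wp$ at the multiple poles of all elements of $\Pot(l,M)$. By Theorem \ref{thm:count}, it suffices to show that $\Delta=1$. The coefficients of $\Delta$ are rational in $(c,t)$ when $e_2-e_1=1$. They are locally bounded on $\mathcal B$ by Proposition \ref{prop:proper}, and hence holomorphic there. Passing to limits, we see that at every point of $\mathcal B$ each root of $\Delta$ comes from a multiple pole. Suppose that $\deg\Delta>0$, and take $\omega_1=\pi\sqrt{-1}$, $\mathrm{Im}\,\tau>1$.

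Let $(c,\tau)\in\mathcal G$ and $V'(\beta)=0$. By Eq.(\ref{eq:loc}), a definite number of roots of $\Delta(\zeta;\lambda c,\tau)$ tend to $\wp(\beta)$ as $\lambda\to\infty$, and this number is locally constant in $(c,\tau,\beta)$. The equation $V'(\beta)=0$ is linear in $c$. So these triples form the complement of a proper analytic subset in a vector bundle over a connected base, and this set is connected. Hence the number equals $\frac16\deg\Delta>0$ for every triple.

Fix a large $\alpha$ for which no Morse extension has a multiple pole. Take $c_0+c_1=R^2/8$, $c_0-c_1=-\alpha R$ and $c_2=c_3=0$. Let $R\to+\infty$, and let $\mathrm{Im}\,\tau\to\infty$ sufficiently fast. By Eq.(\ref{eq:wpser}),
\[
V(x-\log R)-\mathrm{const}\longrightarrow\tfrac14e^{2x}-\alpha e^x
\]
locally uniformly. After a small perturbation, we may assume that the parameters lie in $\mathcal G\cap\mathcal B$.

In the shifted coordinate, set $x=\log2\alpha+s$, and let $D$ be the disc $|s|<1/2$. The derivative of the limit is $2\alpha^2e^s(e^s-1)$. So, for large $R$, the disc contains a zero of $V'$, and $\wp$ is injective on it. On $\partial D$, the hypothesis of Lemma \ref{lem:sum} holds with an absolute constant $r$, and $|V'|$ is at least an absolute constant times $|\alpha|^2$. As $\alpha$ is large, no potential with parameters $(\lambda c,\tau)$, $|\lambda|\ge1$, has a pole on $\partial D$. The set of such $\lambda$ with $(\lambda c,\tau)\in\mathcal B$ is connected. Hence the number of roots of $\Delta$ in the image of $D$ is independent of $\lambda$, and it is positive by the preceding paragraph.

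Taking $\lambda=1$, we get for each large $R$ a potential with a multiple pole in $D$. By Eq.(\ref{eq:wpser}), along a subsequence, each of its terms $2\wp(x-\log R\mp\delta_j)$ converges either to a constant or to a constant plus $-2\partial_x^2\log(z-z_j)$ with $z_j\ne0$. After subtracting constants, the limit is a Morse extension with parameter $\alpha$ and with a multiple pole. This contradiction proves (i).

(ii) The lattice $\Omega'=\Omega+\omega_1\Zint$ has the half-periods $0$, $\omega_3$, $\omega_1/2$ and $\omega_1/2+\omega_3$. Assign to them the values $0$, $0$, $2$ and $l'\in\{0,1\}$, and write $M=3+l'+2M'$. By Theorem \ref{thm:count}, there is a finite-gap potential for $\Omega'$ with these values and $M'$ additional pairs of poles. By Eq.(\ref{eq:log}), up to a constant it is an element of $\Pot(0,M)$ for $\Omega$, with multiple poles at $\pm\omega_1/2$. At most $p_6(M)-1$ other elements remain.
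\end{proof}

Treibich \cite{Tre2} also conjectured that multiple poles outside the half-periods never occur on a generic lattice. Part (i) confirms this for generic $l$, while the potentials in (ii), which have an extra period, are exceptions.

\section{Examples}\label{sec:exa}

\subsection{The case $M=1$}
For $l=(0,0,0,0)$, $(1,0,0,0)$ and $(2,0,0,0)$, Eq.(\ref{eq:nu}) gives $\nu=(1,0,0,0)$, $(0,-1,-1,-1)$ and $(2,1,1,1)$. By Theorem \ref{thm:genus}, we obtain six potentials of genus one in the first case, four of genus one and two of genus two in the second, and six of genus two in the third. This agrees with the calculations in \cite{Tak}. In the second case, the equation found there for $b=\wp(\delta_1)$ reduces to $b^3(b^3-g_3)=0$ when $g_2=0$. So exceptional lattices do occur in Theorem \ref{thm:generic}.

\subsection{The case $M=2$}
Let $I_0$ and $I_1$ be the numbers of entries of $\mu$ that are equal to $0$ and to $1$. Since $\Theta_0=1-2q+O(q^4)$ and $\Theta_1=1-3q^2+O(q^6)$, Eq.(\ref{eq:N}) gives
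\[
N(\mu,2)=27-14I_0+2I_0^2-3I_1 .
\]
This is Treibich's formula \cite{Tre2}. For $l=0$, there are $15$ potentials of genus one and $12$ of genus two.

\subsection{The case $M=3$, $l=0$}
Eq.(\ref{eq:dist}) gives $24$ potentials of genus one, $66$ of genus two and $8$ of genus three, for a total of $98$. Six of those of genus two have the form $6\wp(x-\delta)+6\wp(x+\delta)$, where $\delta$ has order four modulo $\Omega$. They do not come from solutions to Eq.(\ref{eq:ds}).

\section{Concluding remarks}\label{sec:rmk}

On a generic lattice, Theorems \ref{thm:generic} and \ref{thm:genus} give the number and the genera of the even finite-gap potentials for all $l$ and $M$, with no restriction on the exponents of the additional poles. We have not determined the finitely many exceptional lattices. On those we know only the count with multiplicity.

We have also not determined the hypersurface in Theorem \ref{thm:distinct} (i). For $l$ on it, the exact number of solutions to Eq.(\ref{eq:ds}) remains open. It would be natural to decide whether, on a generic lattice, every multiple pole of an even finite-gap potential is a half-period of the full period lattice of that potential. If so, that number would follow from Theorem \ref{thm:generic} by inclusion and exclusion over the lattices containing $\Omega$. The question resembles Veselov's conjecture that the nonzero roots of Wronskians of Hermite polynomials are simple \cite{FHV}.

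\appendix
\section{Elliptic functions}

We have used the identities
\begin{gather}
-\partial_x^2\log\bigl(\wp(x)-\wp(a)\bigr)=\wp(x-a)+\wp(x+a)-2\wp(x),\label{eq:log}\\
\wp(x;\Omega+\omega_1\Zint)=\wp(x)+\wp(x+\omega_1)-e_1,\qquad4\wp(2x)=\sum_{i=0}^3\wp(x+\omega_i).\nonumber
\end{gather}
If $\omega_1=\pi\sqrt{-1}$ and $\mathsf q=e^{2\omega_3}$, then
\begin{equation}\label{eq:wpser}
\wp(x)=\frac1{12}+\sum_{n\in\Zint}\frac{\mathsf q^ne^x}{(1-\mathsf q^ne^x)^2}-2\sum_{n\ge1}\frac{\mathsf q^n}{(1-\mathsf q^n)^2}.
\end{equation}
In particular, for $\mathrm{Im}\,\tau\ge1$ we have $|\wp(x)|\le C\bigl(1+\mathrm{dist}(x,\Omega)^{-2}\bigr)$ with an absolute constant $C$.

\end{document}
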